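\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\let\geq\geqslant
\let\leq\leqslant
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Pn}{{\mathcal P}_n}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fr}{{\mathfrak r}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}

\begin{document}

\title{Strong spectral asymptotics of Pauli operators
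with compactly supported potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the eigenvalues near zero of a two-dimensional Pauli operator with a
variable magnetic field, perturbed by a compactly supported potential of fixed
sign. Filonov and Pushnitski found the $n$'th eigenvalue up to a factor
$e^{o(n)}$. For the same fields and potentials we find it up to a factor
$1+o(1)$, in terms of orthogonal polynomials. In the attractive case a discrete
set of coupling constants requires a different formula, and an example shows
that this exception is unavoidable. For Lipschitz Jordan domains and almost
periodic fields the constant in the asymptotics is computed. Higher Landau
levels and the three-dimensional problem are also treated.
\end{abstract}

\emph{Keywords:} Pauli operator, strong asymptotics, Toeplitz operator,
orthogonal polynomials, equilibrium measure

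%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\textbf{1. The unperturbed Pauli operator.}
Our setting is that of Filonov and Pushnitski \cite{FP}. Points of the plane
are written as $z=x_1+ix_2$, and $dm$ is the area measure. The magnetic field
is $B=\Delta\Psi$, where
\begin{equation}
\Psi(z)=\frac{B_0}{4}\abs{z}^2+\Psi_1(z),\qquad B_0>0,\qquad
\Psi_1=\overline{\Psi}_1\in L^\infty(\R^2).
\label{psi}
\end{equation}
The component $h^+$ of the Pauli operator is the self-adjoint operator in
$L^2(\R^2)$ generated by the form
$4\int\abs{\overline\partial(e^{\Psi}u)}^2e^{-2\Psi}dm$ on its maximal domain.
Its kernel consists of the square integrable functions $fe^{-\Psi}$ with $f$
entire, and $P_0$ will stand for the projection onto this kernel. There is no
spectrum in the interval $(0,m)$, where $m=2B_0e^{-2\osc\Psi_1}$; see
\cite[Section~1]{FP}. When $\Psi_1=0$ we write $h_0^+$ for $h^+$.

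\textbf{2. Perturbations and spectral asymptotics.}
Throughout the paper $v\in L^p(\R^2)$, $p>1$, is non-negative, compactly
supported and not identically zero. Such a function is $h^+$-form compact.
We denote by $\lambda_1^+\geq\lambda_2^+\geq\cdots$ the eigenvalues of $h^++v$
in $(0,m)$ and by $\lambda_1^-\leq\lambda_2^-\leq\cdots$ the negative
eigenvalues of $h^+-v$, repeated according to multiplicity. Let $\Pn$ be the
set of monic polynomials of degree $n$, and
$$
M_n(v)=\min_{p\in\Pn}\int_\C\abs{p}^2v\,dm.
$$
The main theorem of \cite{FP} places $\pm\lambda_n^\pm$ between two expressions
of the form
\begin{equation}
\frac{(B_0/2)^n}{n!}\,M_{n+k}(v)\,e^{o(n)}
\label{old1}
\end{equation}
with different integers $k$. If $\Omega=\supp v$ has Lipschitz boundary and $v$
is bounded away from zero on $\Omega$, this gives
\begin{equation}
\log(\pm n!\lambda_n^\pm)=n\log\bigl(\tfrac{B_0}{2}(\Cp\Omega)^2\bigr)+o(n),
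\label{old2}
\end{equation}
where $\Cp$ is the logarithmic capacity.

Our aim is to replace the factor $e^{o(n)}$ by $1+o(1)$, and to identify the
shift of the index, without further assumptions on $\Psi_1$ or $v$. We write
$a_n\sim b_n$ if $a_n/b_n\to1$, and $a_n\asymp b_n$ if this ratio stays between
positive constants. Precise statements are in Section~\ref{sec.b}; here is the
simplest case. Let the field be constant, let $\Omega$ be a closed Lipschitz
Jordan domain with equilibrium measure $\omega$, and let $v$ be continuous on
$\Omega$, with $0<v<2B_0$ there and $v=0$ elsewhere. Then
\begin{equation}
\pm\lambda_n^\pm\sim
\frac{1}{n!}\Bigl(\frac{B_0}{2}(\Cp\Omega)^2\Bigr)^{n}
\exp\int\Bigl(\log v(z)-\frac{B_0}{2}\abs{z-c}^2\Bigr)d\omega(z),
\qquad c=\int z\,d\omega.
\label{new}
\end{equation}

As in \cite{FP}, we pass from $h^+\pm v$ to the Toeplitz operator $P_0vP_0$,
and estimate the eigenvalues of the latter by the minimax principle. The
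subspaces used in \cite{FP}, following Parf\"enov \cite{Parfenov}, are the
multiples of the $n$'th orthogonal polynomial and the polynomials of degree at
most $n$. We modify this scheme in three ways. We move the origin, for each
$n$, to the centre of mass of the zeros of the orthogonal polynomial. We
multiply the second subspace by a factor which tends to $1$ on $\supp v$ but is
significant on the circle $\abs{z}=\sqrt n$. Finally, we replace the Weyl
inequalities in the perturbation argument by a lemma which loses no constant
factor.

The estimate $\log\abs{\lambda_n^\pm}=-n\log n+O(n)$ is due to Raikov and
Warzel \cite{RW}, Melgaard and Rozenblum \cite{MR} and, for variable fields,
Raikov \cite{Raikov}. After \cite{FP}, estimates and asymptotics of these types
were obtained for magnetic perturbations \cite{RT}, obstacles \cite{PR1,GKP},
$\delta$-potentials \cite{BEHL}, some potentials of variable sign \cite{PR2}
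and Dirac operators \cite{BM,BBM}. To our knowledge, the remainder $o(n)$ in
\eqref{old2} has not been improved outside the radial case, where the
eigenvalues of $P_0vP_0$ are explicit integrals. The closest results of higher
precision that we know are in \cite{Parfenov}. They concern widths of classes
of entire functions in the uniform norm, and give weak asymptotics under
additional conditions and strong asymptotics in an example.

\textbf{3. Orthogonal polynomials and the model sequence.}
The minimum $M_n(v)$ is attained at the monic orthogonal polynomial $p_n$ of
the measure $v\,dm$. Let $c_n(v)$ be the arithmetic mean of its zeros; this is
a bounded sequence. For $c\in\C$ put
\begin{gather}
\Psi^c(z)=\frac{B_0}{4}\abs{z-c}^2+\Psi_1(z),
\notag\\
N_n(c)=\inf\Bigl\{\int_\C\abs{z-c}^{2n}\abs{g}^2e^{-2\Psi^c}dm
\Bigm| g\text{ entire},\ g(c)=1\Bigr\}.
\label{Nn}
\end{gather}
The number $N_n(c)$ does not involve $v$. For a constant field it equals
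$\pi n!\,(2/B_0)^{n+1}$. Our results are stated in terms of the sequence
\begin{equation}
\sigma_{n+1}(v)=\frac{M_n(ve^{-2\Psi^c})}{N_n(c)},\qquad c=c_n(v).
\label{sigma}
\end{equation}
Since $\Psi_1$ and $c_n(v)$ are bounded and $zp_n\in{\mathcal P}_{n+1}$, we have
\begin{equation}
\sigma_{n+1}(v)\asymp\frac{(B_0/2)^n}{n!}M_n(v),\qquad
\frac{\sigma_{n+1}(v)}{\sigma_n(v)}=O(1/n).
\label{order}
\end{equation}
In particular, a shift of the index by one changes the order of magnitude.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}\label{sec.b}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\textbf{1. Two-dimensional operators with variable magnetic field.}
For a compact self-adjoint operator $X$, let $n_+(s;X)$ be the number of its
eigenvalues greater than $s>0$, and let $s_1(X)\geq s_2(X)\geq\cdots$ be its
positive eigenvalues. Consider the compact non-negative operators
$$
A=\sqrt v\,P_0\sqrt v,\qquad
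K(\lambda)=\sqrt v\,(h^+-\lambda)^{-1}(I-P_0)\sqrt v,\quad\lambda<m;
$$
the second is analytic in $\lambda$. Let $K_0$ be the compression of $K(0)$ to
$\Ker A$, let $\cR=\Ker(K_0-I)$, and set
$$
k_+=\lim_{\lambda\uparrow m}n_+\bigl(1;\lambda^{-1}A-K(\lambda)\bigr),\qquad
k_-=n_+(1;K_0),\qquad d=\dim\cR.
$$
The limit exists by monotonicity. If $\norm{v}_{L^\infty}<m$, then
$k_+=k_-=d=0$. Multiplying $v$ by a coupling constant $\alpha>0$ multiplies
$K_0$ by $\alpha$. Hence $d=0$ for all $\alpha$ outside a \emph{discrete} set,
by which we mean a set with no finite accumulation points.

To cover the case $d>0$, let $\Theta=(K(0)-I)|_{\cR}$, let $G$ be the
compression of $K'(0)$ to $\cR$, and put $F=\Theta G^{-1}\Theta^*$. Here $G$ is
positive definite, because $K'(0)\geq0$ has the same kernel as $K(0)$. Thus
$F\geq0$ has rank at most $d$.

\begin{theorem}\label{th1}
Let $\Psi$ satisfy \eqref{psi}, and let $0\leq v\in L^p(\R^2)$, $p>1$, be
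compactly supported, $v\not\equiv0$. Then $s_n(P_0vP_0)\sim\sigma_n(v)$, and
\begin{align}
\lambda_n^+&\sim\sigma_{n+k_+}(v),
\label{plus}\\
-\lambda_n^-&\sim\sigma_{n-k_-}(v)\qquad\text{if }d=0.
\label{minus}
\end{align}
For any value of $d$ one has $-\lambda_n^-\sim s_{n-k_-}(A+F)$ and
\begin{equation}
\sigma_{n-k_-}(v)(1+o(1))\leq-\lambda_n^-\leq\sigma_{n-k_--d}(v)(1+o(1)).
\label{minusd}
\end{equation}
\end{theorem}

Theorem~\ref{th3} below shows that the condition $d=0$ cannot be removed from
\eqref{minus}.

We next evaluate $\sigma_n(v)$ under mild regularity assumptions. Suppose that
$\Psi_1$ is almost periodic, that is, a uniform limit of trigonometric
polynomials. This covers bounded periodic fields with mean value $B_0$. Let $T$
be the compression of $e^{-2\Psi_1}$ to $\Ker h_0^+$, and let
$$
\cD=\exp\tau(\log T),\qquad
\tau(X)=\lim_{r\to\infty}\frac{2}{B_0r^2}\int_{\abs{z}<r}X(z,z)\,dm(z).
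$$
Here $X(z,\zeta)$ is the integral kernel of an operator $X$ in $\Ker h_0^+$;
the existence of the limit is explained in Section~\ref{sec.g}. Thus $\cD$ is
the Fuglede--Kadison determinant of $T$. For a constant field $\cD=1$.

\begin{theorem}\label{th2}
Let $\Psi_1$ be almost periodic. Let $\Omega$ be the closed domain bounded by a
Lipschitz Jordan curve, $\omega$ its equilibrium measure, and
$c=\int z\,d\omega$. Suppose that $v$ vanishes outside $\Omega$ and is
continuous and positive on a neighbourhood of $\partial\Omega$ in $\Omega$. Then
$$
\sigma_n(v)\sim\frac{1}{\cD\,n!}\Bigl(\frac{B_0}{2}(\Cp\Omega)^2\Bigr)^n
\exp\int(\log v-2\Psi^c)\,d\omega.
$$
\end{theorem}

Theorems~\ref{th1} and \ref{th2} contain \eqref{new}. More generally, under the
assumptions of Theorem~\ref{th2} (and $d=0$ for the lower sign) the remainder
in \eqref{old2} equals $\mp k_\pm\log n+\mathrm{const}+o(1)$.

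\textbf{2. Two-dimensional operators with constant magnetic field.}
For the rest of this section $\Psi_1=0$.

\begin{theorem}\label{th3}
There are disjoint discs $D_1$, $D_2$ and a number $\alpha>0$ such that, for
$v=\alpha\chi_{D_1\cup D_2}$, the relation $-\lambda_n^-\sim\sigma_{n-k}(v)$
fails for every integer $k$.
\end{theorem}

Now fix a Landau level $2qB_0$, $q\geq1$. Let $\lambda_{q,n}^+$ be the
eigenvalues of $h_0^++\alpha v$ in the gap just above it, and $\lambda_{q,n}^-$
those of $h_0^+-\alpha v$ in the gap just below it, numbered towards $2qB_0$.
Put
$$
M_n^{(q)}(c)=\frac{(2/B_0)^q}{q!}\min_{p\in\Pn}\int_\C
\bigl|\bigl(\partial-\tfrac{B_0}{2}(\overline z-\overline c)\bigr)^qp\bigr|^2
\,v\,e^{-B_0\abs{z-c}^2/2}\,dm.
$$
Let $c_n^{(q)}$ be the mean of the zeros of the minimizer for $c=0$, and
$$
\sigma^{(q)}_{n+1}=\frac{(B_0/2)^{n+1}}{\pi n!}\,M_n^{(q)}(c_n^{(q)}).
$$
For $q\geq1$ we do not treat arbitrary $v$, and keep the assumptions made for
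this problem in \cite{FP}.

\begin{theorem}\label{th4}
Let $v$ vanish outside a compact set $\Omega$ with Lipschitz boundary and be
bounded below by a positive constant on $\Omega$. For either sign and every
$\alpha>0$ outside a discrete set there is an integer $k$ such that
$$
\pm(\lambda^\pm_{q,n+k}-2qB_0)\sim\alpha\sigma_n^{(q)}.
$$
If $\Omega$ is connected, then
$\sigma^{(q)}_{n+q}\sim n^q\sigma_n(v)/q!$.
\end{theorem}

\textbf{3. The three-dimensional operator.}
Let $H=h_0^+-\partial_{x_3}^2$ in $L^2(\R^3)$. Let $V\in L^{3/2}(\R^3)$ be
non-negative, compactly supported and not identically zero, and put
$w=\int_\R V\,dx_3$. Denote by $\Lambda_1\leq\Lambda_2\leq\cdots$ the negative
eigenvalues of $H-\alpha V$.

\begin{theorem}\label{th5}
For every $\alpha>0$ outside a discrete set there is an integer $k\geq0$ such
that $-\Lambda_{n+k}\sim\frac14\alpha^2\sigma_n(w)^2$.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
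\section{Proof of Theorems~\protect\ref{th1}--\protect\ref{th5}}\label{sec.c}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
After a dilation we may assume, here and in all later sections, that $B_0=2$.

\emph{Proof of Theorem~\ref{th1}:}
Let $\cF$ be the space of entire functions with finite norm
$\norm{f}^2=\int\abs{f}^2e^{-2\Psi}dm$. Call a positive definite Hermitian form
$\ft$ on the space of all entire functions \emph{admissible} if, for some $C_0$
and $R_0$,
\begin{equation}
\ft[gf]\leq C_0^2\max_{\abs{z}\leq R_0}\abs{g(z)}^2\;\ft[f]
\qquad\text{for all entire }f,g.
\label{adm}
\end{equation}
Such a form generates a compact positive operator in $\cF$, with eigenvalues
$s_1(\ft)\geq s_2(\ft)\geq\cdots>0$. Let $M_n(\ft)=\min_{p\in\Pn}\ft[p]$, and
let $c_n(\ft)$ be the mean of the zeros of the minimizer. Put
$$
k_c(z)=e^{\overline cz-\abs{c}^2/2},\qquad \ft^c[f]=\ft[k_cf],
$$
and note that $\abs{k_c}^2e^{-2\Psi}=e^{-2\Psi^c}$. Two forms are called
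equivalent if their ratio lies between positive constants.

\begin{lemma}\label{lma1}
Let $\ft$ and $\ft'$ be equivalent admissible forms, and $c_n=c_n(\ft')$. Then
$s_{n+1}(\ft)\sim M_n(\ft^{c_n})/N_n(c_n)$.
\end{lemma}

\begin{lemma}\label{lma2}
Let $A\geq0$ be a compact operator of infinite rank. Let $L(t)$, $t\geq0$, be
compact self-adjoint operators with $\norm{L(t)-L(0)}\to0$ as $t\to0$. Let
$L_0$ be the compression of $L(0)$ to $\Ker A$, and put $k=n_+(1;L_0)$,
$d=\dim\Ker(L_0-I)$. Suppose that numbers $\ell_1\geq\ell_2\geq\cdots>0$ and an
integer $j$ satisfy
$$
\sharp\{n\mid\ell_n>t\}=n_+\bigl(1;t^{-1}A+L(t)\bigr)-j
$$
for all small $t>0$. Then
$s_n(A)(1+o(1))\leq\ell_{n+k-j}\leq s_{n-d}(A)(1+o(1))$.
\end{lemma}

These lemmas are proved in Sections~\ref{sec.d} and \ref{sec.e}. Apply
Lemma~\ref{lma1} to $\ft[f]=\int\abs{f}^2ve^{-2\Psi}dm$ and
$\ft'[f]=\int\abs{f}^2v\,dm$. The map $f\mapsto fe^{-\Psi}$ is unitary from
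$\cF$ onto $\Ker h^+$, so we obtain
$$
s_n(A)=s_n(P_0vP_0)=s_n(\ft)\sim\sigma_n(v).
$$
By the Birman--Schwinger principle, for $0<t<m$,
\begin{align*}
\sharp\{n\mid\lambda_n^+>t\}&=n_+\bigl(1;t^{-1}A-K(t)\bigr)-k_+,\\
\sharp\{n\mid-\lambda_n^->t\}&=n_+\bigl(1;t^{-1}A+K(-t)\bigr).
\end{align*}
(The operators on the right decrease in $t$, and their eigenvalues cross $1$
exactly at the points $\pm\lambda_n^\pm$, with the same multiplicities.) Since
$-K_0\leq0$, Lemma~\ref{lma2} gives \eqref{plus}. It also gives \eqref{minusd},
and hence \eqref{minus}.

Now let $d>0$. By the definition of $\cR$, we have $\Ran\Theta\perp\Ker A$.
Write $t^{-1}A+K(-t)-I$ as a block matrix in $\cR^\perp\oplus\cR$. The block in
$\cR$ is $-tG(t)$ and the block from $\cR$ to $\cR^\perp$ is $\Theta(t)$, where
$G(t)$ and $\Theta(t)$ are analytic, $G(0)=G$ and $\Theta(0)=\Theta$. For small
$t>0$ the first block is negative definite. Therefore the matrix has as many
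positive eigenvalues as its Schur complement in $\cR^\perp$, which is
$t^{-1}(A+F)+L(t)-I$ with
$$
L(t)=K(-t)_{\cR^\perp}+t^{-1}\bigl(\Theta(t)G(t)^{-1}\Theta(t)^*-F\bigr).
$$
The subscript denotes compression. As $t\to0$ the last term converges in norm
to a sum of three products, each of which begins with $\Theta$ or ends with
$\Theta^*$. The form of this limit vanishes on $\Ker A$. The kernel of $A+F$ in
$\cR^\perp$ is $\Ker A\ominus\cR$, and so $L_0$ is the restriction of $K_0$ to
this subspace. It has $k_-$ eigenvalues greater than $1$ and none equal to $1$.
Lemma~\ref{lma2} yields $-\lambda_{n+k_-}^-\sim s_n(A+F)$.
\qed

\emph{Proof of Theorem~\ref{th2}:}
The numerator and the denominator of \eqref{sigma} are evaluated separately.

\begin{lemma}\label{lma3}
Let $\Omega$, $\omega$ and $v$ be as in Theorem~\ref{th2}. Then
$$
M_n(v)\sim\frac{\pi}{n}(\Cp\Omega)^{2n+2}\exp\int\log v\,d\omega,
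\qquad c_n(v)\to\int z\,d\omega.
$$
\end{lemma}

\begin{lemma}\label{lma4}
If $\Psi_1$ is almost periodic, then $N_n(c)\sim\pi n!\,\cD$, locally uniformly
in $c$.
\end{lemma}

The proofs are in Sections~\ref{sec.f} and \ref{sec.g}. Since $c_n(v)\to c$,
the functions $\Psi^{c_n(v)}$ converge to $\Psi^c$ uniformly on $\Omega$. Hence
$\sigma_{n+1}(v)\sim M_n(ve^{-2\Psi^c})/(\pi n!\,\cD)$. It remains to apply
Lemma~\ref{lma3} to the weight $ve^{-2\Psi^c}$.
\qed

\emph{Proof of Theorem~\ref{th3}:}
We have $h_0^+=a^*a$, where
$$
a=-2ie^{-\abs{z}^2/2}\,\overline\partial\,e^{\abs{z}^2/2},\qquad
a^*=-2ie^{\abs{z}^2/2}\,\partial\,e^{-\abs{z}^2/2},\qquad aa^*=h_0^++4.
$$
Take $D_1=\{\abs{z}<\frac12\}$ and $D_2=\{\abs{z-1}<\frac14\}$. Let $\alpha$ be
the lowest Dirichlet eigenvalue of $aa^*$ in $D_1$. On functions of angular
momentum $l$ this operator acts as
$-\partial_r^2-r^{-1}\partial_r+(l/r-r)^2+2$, and $(l/r-r)^2>r^2$ for $l\neq0$,
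$r<\frac12$. So $\alpha$ is simple and its eigenfunction $y_1$ is radial. We
extend $y_1$ by zero. By magnetic translation and domain monotonicity, the
lowest Dirichlet eigenvalue in $D_2$ is greater than $\alpha$.

We first compute $F$. If $\phi\in\Ker A$, then $\sqrt v\phi\perp\Ker a$. Hence
$\sqrt v\phi=a^*y$ for some $y\in\Dom a^*$, and
$(K(0)\phi,\phi)=\norm{y}^2$. Outside the two closed discs the function
$e^{-\abs{z}^2/2}y$ is antiholomorphic and square integrable with the weight
$e^{\abs{z}^2}$, so it vanishes there. Thus $y$ satisfies the Dirichlet
condition on both discs, and
$$
\norm{\phi}^2\geq\alpha^{-1}\norm{a^*y}^2\geq\norm{y}^2=(K(0)\phi,\phi).
$$
Equality holds exactly for the multiples of $\phi_1=a^*y_1\in\Ker A$. Therefore
$k_-=0$ and $d=1$.

Put $u=\alpha^{-1}\phi_1=-i\alpha^{-1}e^{-i\theta}(y_1'-ry_1)$ in $D_1$. Extend
$u$ continuously to the plane by a multiple of $z^{-1}e^{-\abs{z}^2/2}$. This
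multiple is non-zero, because $y_1'(\frac12)\neq0$. Then $au=y_1$,
$h_0^+u=\phi_1$ and $u\perp\Ker h_0^+$, whence
$\Theta\phi_1=\alpha\chi_{D_2}u$. It follows that
$$
F=(\,\cdot\,,\psi)\psi,\qquad\psi=\sqrt v\,f_0\,e^{-\abs{z}^2/2},
$$
where $f_0=0$ on $D_1$ and $f_0=\beta/z$ on $D_2$, with $\beta\neq0$.

Write $s_n=s_n(A)$ and $\tilde s_n=s_n(A+F)$. Suppose that
$-\lambda_n^-\sim\sigma_{n-k}(v)$. By Theorem~\ref{th1},
$\tilde s_n\sim s_{n-k}$. Since $s_n\leq\tilde s_n\leq s_{n-1}$, \eqref{order}
leaves only $k=0$ and $k=1$. Consider
$$
\kappa(t)=t\bigl((A+t)^{-1}\psi,\psi\bigr)
=\min_{f\in\cF}\Bigl(\int\abs{f-f_0}^2ve^{-\abs{z}^2}dm+t\norm{f}^2\Bigr).
$$
The formula for the determinant of a rank one perturbation gives
$$
t+\kappa(t)=t\prod_{j\geq1}\frac{t+\tilde s_j}{t+s_j}
=(t+\tilde s_1)\prod_{j\geq1}\frac{t+\tilde s_{j+1}}{t+s_j}.
$$
Set $t=s_n$. By \eqref{order}, $s_n\leq C^n/n!$ and $\sum_{j>n}s_j=O(s_n)$.
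Hence the first product is $e^{o(n)}$ if $k=0$, and the second is $e^{o(n)}$ if
$k=1$.

Let $k=0$. Then $\kappa(s_n)\leq s_ne^{o(n)}$. The minimizers $f_n$ satisfy
$\norm{f_n}\leq e^{o(n)}$ and converge to $f_0$ in $L^2(D_1\cup D_2)$ faster
than exponentially. As $f_0=0$ on $D_1$, the three circles theorem gives
$f_n\to0$ on $D_2$. This contradicts $\beta\neq0$.

Let $k=1$. Then $\kappa(s_n)=e^{o(n)}$. But $f_0$ is holomorphic near the
compact set $\overline{D_1\cup D_2}$, whose complement is connected. By the
Bernstein--Walsh theorem \cite[\S6.3]{Ransford} there are $\vartheta<1$ and
polynomials $r_j$ of degree at most $j$ with $\abs{r_j-f_0}\leq C\vartheta^j$
on this set. They are bounded on $D_1$, so $\norm{r_j}^2\leq C^jj!$ by the
Cauchy estimates. Taking $j=[n/2]$ we get $\kappa(s_n)=O(\vartheta^n)$, again a
contradiction.
\qed

\emph{Proof of Theorem~\ref{th4}:}
Let $P_q$ be the projection onto $\Ker(h_0^+-4q)$. The map
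$f\mapsto(q!)^{-1/2}e^{-\abs{z}^2/2}(\partial-\overline z)^qf$ is unitary from
$\cF$ onto $\Ran P_q$; see \cite[Section~5]{FP}. So $s_n(P_qvP_q)=s_n(\ft)$,
where $\ft=\ft^0$ and
$$
\ft^c[f]=\frac1{q!}\int\abs{(\partial-\overline z+\overline c)^qf}^2
ve^{-\abs{z-c}^2}dm.
$$
Let $X$ be the Hilbert space of functions holomorphic in the interior of
$\Omega$ with finite norm $\norm{f}_X^2=\sum_{j\leq q}\int\abs{f^{(j)}}^2v\,dm$.
The embedding $W_2^1(\Omega)\subset L^{2p/(p-1)}(\Omega)$ is compact. Hence for
$j<q$ the map $f\mapsto f^{(j)}$ is compact from $X$ to $L^2(v\,dm)$. Thus
$\ft^c$ is the sum of a coercive form and a compact form on $X$. It has no null
vectors, since
$\overline\partial^{\,q}(\partial-\overline z+\overline c)^qf=(-1)^qq!f$. So
$\ft^c$ is equivalent to $\norm{\cdot}_X^2$. By the Leibniz rule and the Cauchy
estimates, $\ft$ is admissible, and Lemma~\ref{lma1} gives
$s_n(\ft)\sim\sigma_n^{(q)}$.

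By the Birman--Schwinger principle, the numbers
$\ell_n=\pm(\lambda_{q,n}^\pm-4q)$ satisfy the hypothesis of Lemma~\ref{lma2}
with
$$
A=\alpha\sqrt vP_q\sqrt v,\qquad
L(t)=\mp\alpha\sqrt v\,(h_0^+-4q\mp t)^{-1}(I-P_q)\sqrt v.
$$
Here $L_0$ is $\alpha$ times a fixed compact operator, so $d=0$ outside a
discrete set of $\alpha$. This proves the first assertion.

Let $\Omega$ be connected, fix an interior point $z_0$, and put
$$
\fr_c[f]=\frac1{q!}\int\abs{f^{(q)}}^2ve^{-\abs{z-c}^2}dm
+\sum_{j<q}\abs{f^{(j)}(z_0)}^2.
$$
This form differs from $\ft^c$ by a compact form and has no null vectors, so it
is also equivalent to $\norm{\cdot}_X^2$. The orthonormal polynomials of either
form tend weakly to zero in $X$, and so the ratio of the two forms on them
tends to $1$. Using the minimizers of each form as trial polynomials for the
other, we find
$$
M_{n+q}(\ft^c)\sim M_{n+q}(\fr_c)
=\frac1{q!}\Bigl(\frac{(n+q)!}{n!}\Bigr)^2M_n(ve^{-\abs{z-c}^2}).
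$$
This holds locally uniformly in $c$, because the logarithms of both sides are
locally equicontinuous in $c$.

Finally, let $\ft'$ be the form $\fr_c$ with the exponential factor deleted.
The $q$'th derivative of its minimizer of degree $n+q$ is a multiple of $p_n$.
Differentiation preserves the mean of the zeros, so $c_{n+q}(\ft')=c_n(v)$.
Lemma~\ref{lma1} with this $\ft'$ gives
$s_{n+q+1}(\ft)\sim\binom{n+q}{q}\sigma_{n+1}(v)$.
\qed

\emph{Proof of Theorem~\ref{th5}:}
We use the following fact, proved in \cite[Section~3]{FP} by a method of
Sobolev. One has $\sqrt V(H+E)^{-1}\sqrt V=t^{-1}A+L(t)$ with $t=2\sqrt E$,
where $A\geq0$ has the same non-zero eigenvalues as $P_0wP_0$, and $L(t)$
converges in norm to a compact operator as $t\to0$. By the Birman--Schwinger
principle, Lemma~\ref{lma2} applies to $\alpha A$, $\alpha L(t)$,
$\ell_n=2\sqrt{-\Lambda_n}$ and $j=0$. Again $d=0$ outside a discrete set of
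$\alpha$. Since $w\in L^{3/2}(\R^2)$, Theorem~\ref{th1} gives
$s_n(A)\sim\sigma_n(w)$, and the result follows.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Lemma~\protect\ref{lma1}}\label{sec.d}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\textbf{1. Orthogonal polynomials of an admissible form.}
By \eqref{adm}, $\ft[zf]\leq R^2\ft[f]$ with $R=C_0R_0$. Let $p\in\Pn$ minimize
$\ft$. It is $\ft$-orthogonal to the space of polynomials of degree less than
$n$. Let $Z_n$ be the $\ft$-orthogonal compression of multiplication by $z$ to
this space. Then $Z_n$ is multiplication by $z$ modulo $p$, and so $p$ is its
characteristic polynomial. Hence the zeros of $p$ lie in the disc
$\abs{z}\leq R$, and
\begin{equation}
nc_n(\ft)=\Tr Z_n.
\label{trace}
\end{equation}
The operators $Z_n$ of two equivalent forms agree on polynomials of degree less
than $n-1$. Their difference has rank at most one and bounded norm. Therefore
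\begin{equation}
n\abs{c_n(\ft)-c_n(\ft')}\leq C,
\label{centre}
\end{equation}
where $C$ depends only on $R$ and on the constants of equivalence.

Next, every polynomial $r$ of degree at most $n$ satisfies
\begin{equation}
\abs{r(z)}^2\leq\Bigl(1-\frac{R}{\abs{z}}\Bigr)^{-2}\abs{p(z)}^2\,
\frac{\ft[r]}{M_n(\ft)},\qquad\abs{z}>R.
\label{BW}
\end{equation}
To see this, fix $z$ and write $r(\zeta)=\beta p(\zeta)+(\zeta-z)r_1(\zeta)$,
where $\beta=r(z)/p(z)$ and $\deg r_1<n$. By orthogonality,
$Y^2:=\ft[\beta p-zr_1]=\abs{\beta}^2M_n(\ft)+\abs{z}^2\ft[r_1]$. Thus
$\ft[r]^{1/2}\geq Y-R\,\ft[r_1]^{1/2}\geq(1-R/\abs{z})Y$, which implies
\eqref{BW}.

\textbf{2. Change of the origin.}
Fix a large $n$, let $c=c_n$, and substitute
\begin{equation}
(W_cf)(z)=k_c(z)f(z-c)
\label{Weyl}
\end{equation}
for $f$. The norm of $\cF$ becomes
$$
\norm{f}^2=\int\abs{f}^2e^{-\abs{z}^2}\rho\,dm,\qquad
\rho(z)=e^{-2\Psi_1(z+c)},
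$$
and the form becomes $\ft[W_cf]$, which we denote by $\ft[f]$ again. The
eigenvalues do not change. The new $\rho$ and $\ft$ depend on $n$. However, the
upper and lower bounds for $\rho$ and the constants in \eqref{adm} can be
chosen independent of $n$, since $c_n$ is bounded. All estimates below are
uniform for this reason.

Let $p$ be the minimizer of degree $n$ for the new form, $z_1,\dots,z_n$ its
zeros, and $M=\ft[p]$. By \eqref{centre}, applied to the original forms $\ft^c$
and $\ft'$, we have $\sum z_j=O(1)$. Introduce the probability measures $\nu_n$
and the numbers $\gamma_n\asymp1$ by
\begin{equation}
d\nu_n=\frac{\abs{z}^{2n}e^{-\abs{z}^2}}{\pi n!}dm,\qquad
\gamma_n=\frac{N_n(c)}{\pi n!}=\inf_{g(0)=1}\int\abs{g}^2\rho\,d\nu_n.
\label{gamma}
\end{equation}
We have to prove that $s_{n+1}(\ft)\sim M/(\pi n!\gamma_n)$.

Put $b=\frac1{2n}\sum z_j^2=O(1)$, and
$$
E(z)=\exp(\overline bz^2/n),\qquad\delta(z)=\bigl|\abs{z}^2/n-1\bigr|.
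$$
For $\abs{z}\geq\sqrt n/2$, expansion of $\sum\log(1-z_j/z)$ gives
$\log(p(z)/z^n)=-nbz^{-2}+O(n^{-1/2})$. Also,
$$
\Re\Bigl(\frac{\overline bz^2}{n}-\frac{nb}{z^2}\Bigr)
=\frac{\Re(\overline bz^2)}{\abs{z}^2}
\Bigl(\frac{\abs{z}^2}{n}-\frac{n}{\abs{z}^2}\Bigr).
$$
Consequently,
\begin{equation}
\abs{p(z)E(z)}=\abs{z}^n\exp O\bigl(\delta(z)+n^{-1/2}\bigr),\qquad
\abs{z}\geq\sqrt n/2.
\label{pE}
\end{equation}

\textbf{3. Localization in an annulus.}
Let $\cA=\{z\mid\delta(z)\leq n^{-0.1}\}$. We claim that every entire function
$g$ has a Taylor polynomial $\tilde g$ at $0$ such that, for any fixed
$C\geq0$,
\begin{equation}
\int_\C\abs{\tilde g}^2e^{C\delta}\rho\,d\nu_n
\leq(1+o(1))\int_{\cA}\abs{g}^2\rho\,d\nu_n,
\label{loc}
\end{equation}
uniformly in $g$. Normalize the integral on the right to be $1$, and write
$\norm{\cdot}_S$ for the norm of $L^2(S,\nu_n)$. We use two facts. Monomials
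are orthogonal with respect to any radial measure. The measure
$\abs{z}^{2j}d\nu_n$ is a multiple of $\nu_{n+j}$, under which $\abs{z}^2$ has
the gamma distribution with mean and variance $n+j+1$.

Let $L=[n^{0.7}]$. The interval $[0,\frac12n^{0.9}]$ contains an unboundedly
growing number of disjoint blocks $(J,J+2L]$. So we can choose one of them for
which the corresponding part $g_2$ of the Taylor series of $g$ satisfies
$\norm{g_2}_{\cA}=o(1)$. Write $g=\tilde g+g_2+g_3$, where
$\deg\tilde g\leq J$ and $g_3$ contains the powers above $J+2L$. Consider the
following subsets of $\cA$:
$$
S=\{n-L\leq\abs{z}^2\leq n+J+L\},\qquad
S'=\{n+J+L<\abs{z}^2\leq n+n^{0.9}\}.
$$
By Chebyshev's inequality, $\nu_{n+j}(\C\setminus S)=O(n/L^2)=o(1)$ for
$0\leq j\leq J$. Hence $\norm{\tilde g}_{\C\setminus S}=o(1)$. The ratio
$\nu_{n+j}(S)/\nu_{n+j}(S')$ decreases in $j$, and for $j=J+2L$ it is $o(1)$ by
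the same inequality. Hence $\norm{g_3}_S=o(1)$, and so
$\norm{g-\tilde g}_S=o(1)$. As $\rho$ is bounded,
$$
\int_\C\abs{\tilde g}^2\rho\,d\nu_n
=\int_S\abs{g}^2\rho\,d\nu_n+o(1)\leq1+o(1).
$$
Finally, $\int(e^{C\delta}-1)\,d\nu_{n+j}\to0$ uniformly in
$0\leq j\leq n^{0.9}$. Indeed, $\delta\to0$ in probability, and
$\int e^{2C\delta}d\nu_{n+j}\leq e^{2C}(1-2C/n)^{-n-j-1}$ is bounded. By
orthogonality, $\int\abs{\tilde g}^2(e^{C\delta}-1)\,d\nu_n=o(1)$. This proves
\eqref{loc}.

\textbf{4. Upper bound for $s_{n+1}(\ft)$.}
The functions $f\in\cF$ divisible by $p$ form a subspace of codimension $n$.
Write such a function as $f=pEg$ with $g$ entire, and put
$I=\int_{\cA}\abs{g}^2\rho\,d\nu_n$. By \eqref{pE},
$\norm{f}^2\geq(1+o(1))\pi n!\,I$. Since $\tilde g(0)=g(0)$, \eqref{gamma} and
\eqref{loc} give $\gamma_n\abs{g(0)}^2\leq(1+o(1))I$.

We have $\nu_n(\cA)\to1$, and $\abs{z}\geq\sqrt n/2$ on $\cA$. So the $j$'th
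Taylor coefficient of $g$ is bounded by $C(2/\sqrt n)^j\sqrt I$. Hence
$Eg=g(0)+o(\sqrt I)$ uniformly for $\abs{z}\leq R_0$. By \eqref{adm},
$$
\ft[f]\leq\bigl(\abs{g(0)}+o(\sqrt I)\bigr)^2M
\leq(1+o(1))\frac{MI}{\gamma_n}
\leq(1+o(1))\frac{M}{\pi n!\gamma_n}\norm{f}^2.
$$
The upper bound follows by the minimax principle.

\textbf{5. Lower bound for $s_{n+1}(\ft)$.}
Choose $g$ with $g(0)=1$ and $\int\abs{g}^2\rho\,d\nu_n\leq\gamma_n+1/n$, and
let $\tilde g$ be as in \eqref{loc}. The $j$'th coefficient of $\tilde g$ is
bounded by $Cn^{-j/2}$. Thus $\tilde g=O(1)$ for $\abs{z}\leq\sqrt n/2$, and
$E\tilde g\to1$ uniformly for $\abs{z}\leq R_0$.

Consider the $(n+1)$-dimensional space of functions $f=E\tilde gr$, where $r$
is a polynomial of degree at most $n$. By \eqref{adm},
$\ft[f]=(1+o(1))\ft[r]$. By \eqref{BW}, \eqref{pE} and \eqref{loc},
$$
\int_{\abs{z}\geq\sqrt n/2}\abs{f}^2e^{-\abs{z}^2}\rho\,dm
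\leq(1+o(1))\frac{\ft[r]}{M}\pi n!\int\abs{\tilde g}^2e^{C\delta}\rho\,d\nu_n
\leq(1+o(1))\frac{\ft[r]}{M}\pi n!\,\gamma_n.
$$
On the circle $\abs{z}=\sqrt n/2$, \eqref{BW} and \eqref{pE} give
$\abs{f}^2\leq C(n/4)^n\ft[r]/M$. By the maximum principle the same bound holds
inside the circle. Since $(n/4)^n=o(n!)$, the integral over this disc is
negligible. Thus $\norm{f}^2\leq(1+o(1))\pi n!\gamma_n\ft[f]/M$ on the whole
subspace, and the minimax principle completes the proof.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Lemma~\protect\ref{lma2}}\label{sec.e}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $\varepsilon>0$ be so small that $n_+(1+4\varepsilon;L_0)=k$ and
$n_+(1-4\varepsilon;L_0)=k+d$. Let $\Pi$ be the projection onto $\Ker A$, and
$Q$ the projection onto the span of the first $N$ eigenvectors of $A$. As
$N\to\infty$, $I-\Pi-Q$ tends to zero strongly. Since $L(0)$ is compact, we can
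fix $N$ so that $\norm{(I-\Pi-Q)L(0)}\leq\varepsilon$. For small $t$ we then
have
$$
\norm{L(t)-(\Pi+Q)L(0)(\Pi+Q)}\leq3\varepsilon.
$$
By the Cauchy--Schwarz inequality, there is $C$ such that
$$
\pm\bigl(QL(0)Q+QL(0)\Pi+\Pi L(0)Q\bigr)\leq CQ+\varepsilon I.
$$
Hence, in the decomposition $(\Ker A)^\perp\oplus\Ker A$,
$$
(t^{-1}A-CQ)\oplus L_0-4\varepsilon I\;\leq\;t^{-1}A+L(t)\;\leq\;
(t^{-1}A+CQ)\oplus L_0+4\varepsilon I.
$$
For small $t$ we have $t^{-1}s_N(A)-C>1+4\varepsilon$, so the terms $\pm CQ$ do
not affect the number of eigenvalues greater than $1$. Therefore
$$
n_+((1+4\varepsilon)t;A)+k\leq\sharp\{n\mid\ell_n>t\}+j
\leq n_+((1-4\varepsilon)t;A)+k+d.
$$
For large $n$ this means that
$s_n(A)/(1+4\varepsilon)\leq\ell_{n+k-j}\leq s_{n-d}(A)/(1-4\varepsilon)$.
Let $\varepsilon\to0$.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Lemma~\protect\ref{lma3}}\label{sec.f}
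%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
For smoother curves and weights the formula for $M_n(v)$ goes back to Carleman,
Korovkin and Suetin; see \cite{Suetin} and the recent paper \cite{Hubner}.
Unweighted domains with corners are treated in \cite{Styl,BS}, and
quasiconformal maps were used for this purpose in \cite{Styl}. We know no
reference in the generality needed here, so we give a proof.

We may assume that $\Cp\Omega=1$ and that $0$ is an interior point of $\Omega$.
Let $\Phi(z)=z+O(1)$ map the exterior of $\Omega$ conformally onto the exterior
of the unit disc $\mathbb D$. It carries $\omega$ to the normalized arc length.
Put $\Gamma(v)=\exp\int\log v\,d\omega$.

By Walsh's theorem \cite[\S6.3]{Ransford}, a real continuous function on a
Jordan curve is a uniform limit of real parts of polynomials. Apply this to the
image of $\partial\Omega$ under $z\mapsto1/z$, and note that
$\int z^{-j}d\omega=0$ for $j\geq1$. For any $\varepsilon>0$ we obtain a
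function $S$, the exponential of a polynomial in $1/z$, such that
\begin{equation}
S(\infty)=1,\qquad
e^{-\varepsilon}\leq\Gamma(v)\abs{S}^2/v\leq e^{\varepsilon}
\quad\text{on }\partial\Omega.
\label{S}
\end{equation}

\textbf{1. An extension of $\Phi$.}
Let $\varphi_0$ map $\mathbb D$ conformally onto the interior of $\Omega$. A
Lipschitz Jordan curve is a rectifiable quasicircle. Hence the homeomorphism
$\varphi_0^{-1}\circ\Phi^{-1}\colon e^{ix}\mapsto e^{i\xi(x)}$ of the circle is
quasisymmetric, and both it and its inverse are absolutely continuous
\cite[Chapters~5,~6]{Pommerenke}. In particular, $0<\xi'<\infty$ almost
everywhere. By the Beurling--Ahlfors theorem \cite{BA}, the map
$$
x+iy\mapsto\frac12\int_0^1\bigl(\xi(x+ty)+\xi(x-ty)\bigr)dt
+i\int_0^1\bigl(\xi(x+ty)-\xi(x-ty)\bigr)dt
$$
is a quasiconformal diffeomorphism of the upper half-plane. Direct
differentiation shows that its Jacobian matrix tends to $\xi'(x)I$ as
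$y\downarrow0$, whenever $\xi'(x)$ exists. The map commutes with the shift by
$2\pi$, so it induces a quasiconformal map $\varphi_1$ of $\mathbb D$ onto
itself. Then $\varphi=(\varphi_0\circ\varphi_1)^{-1}$ maps $\Omega$ onto
$\overline{\mathbb D}$ and equals $\Phi$ on $\partial\Omega$. The function
$\mu=\abs{\overline\partial\varphi/\partial\varphi}\circ\varphi^{-1}$ satisfies
$\sup\mu<1$ and tends to zero along almost every radius of $\mathbb D$.

\textbf{2. Lower bound for $M_n(v)$.}
Let $\chi$ be a smooth function on $\Omega$ which equals $1$ near
$\partial\Omega$ and is supported, away from $0$, in the set where $v$ is
continuous and positive. Put $\psi=\chi S\overline\varphi^{\,n+1}$ in $\Omega$
and $\psi=S\Phi^{-n-1}$ outside. This function is continuous and locally in
$W_2^1$. For any $p\in\Pn$ and large $R$,
$$
1=\frac1{2\pi i}\int_{\abs{z}=R}p\psi\,dz
=\frac1\pi\int_\Omega p\,\overline\partial\psi\,dm.
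$$
Hence $M_n(v)\int\abs{\overline\partial\psi}^2v^{-1}dm\geq\pi^2$. The term of
$\overline\partial\psi$ which contains $\overline\partial\chi$ is exponentially
small. The Jacobian of $\varphi$ is
$\abs{\partial\varphi}^2(1-\mu^2\circ\varphi)$, and therefore
$$
\int\frac{\abs{\overline\partial\psi}^2}{v}dm
\sim(n+1)^2\int_{\mathbb D}\abs{\zeta}^{2n}\,
\frac{(\abs{\chi S}^2/v)\circ\varphi^{-1}}{1-\mu^2}\,dm(\zeta)
\sim\pi n\int\frac{\abs{S}^2}{v}d\omega.
$$
The last step is dominated convergence in polar coordinates. By \eqref{S},
\begin{equation}
\liminf_{n\to\infty}nM_n(v)\geq\pi\Gamma(v).
\label{low}
\end{equation}

\textbf{3. Equidistribution.}
Suppose that $nM_n(v)\to\pi\Gamma(v)$ for a given $v$. Let $\omega'$ be a weak
limit point of the probability measures
$d\omega_n=\abs{p_n}^2v\,dm/M_n(v)$. For real continuous $u$ and $t\in\R$,
\eqref{low} applied to $ve^{tu}$ gives
$\int e^{tu}d\omega'\geq\exp(t\int u\,d\omega)$. Differentiating at $t=0$, we
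get $\omega'=\omega$. Thus $\omega_n\to\omega$, and by \eqref{trace}
$$
c_n(v)=\frac1n\sum_{j<n}\int z\,d\omega_j\to\int z\,d\omega.
$$

\textbf{4. Upper bound for $M_n(v)$.}
The Faber polynomial $f\in{\mathcal P}_{n+1}$ satisfies
$f(\Phi^{-1}(\zeta))=\zeta^{n+1}+\sum_{j\geq1}b_j\zeta^{-j}$. Green's formula
on the level curves of $\Phi$ gives
$\int_\Omega\abs{f'}^2dm=\pi(n+1-\sum j\abs{b_j}^2)$. So
$M_n(\chi_\Omega)\leq\pi/(n+1)$. In view of \eqref{low}, step~3 applies to
$\chi_\Omega$: its orthonormal polynomials $u_n$ satisfy
$\abs{u_n}^2\chi_\Omega\,dm\to\omega$. In particular, $u_n\to0$ locally
uniformly in the interior of $\Omega$.

Let $r_n$ be the polynomial part of the Laurent series of $u_n/S$ in
$\C\setminus\{0\}$. It has the same degree and leading coefficient as $u_n$.
The difference $r_n-u_n/S$ is a Cauchy integral of $u_n/S$ over an arbitrarily
small circle around $0$. So it tends to zero uniformly outside any
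neighbourhood of $0$. By the maximum principle, $r_n\to0$ locally uniformly in
the interior of $\Omega$. Hence
$$
\frac{M_n(v)}{M_n(\chi_\Omega)}\leq\int\abs{r_n}^2v\,dm
\to\int\frac{v}{\abs{S}^2}d\omega\leq e^\varepsilon\Gamma(v).
$$
Together with \eqref{low} and step~3, this proves the lemma.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Lemma~\protect\ref{lma4}}\label{sec.g}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The lemma is an analogue of Szeg\H o's theorem on ratios of Toeplitz
determinants. We expand the logarithm into traces, in the spirit of Kac
\cite{Kac}.

\textbf{1. Reduction to traces.}
Identify $\Ker h_0^+$ with the Fock space, which has the orthonormal basis
$e_j=z^j/\sqrt{\pi j!}$. The operators $W_\eta$ of \eqref{Weyl} are unitary in
this space, and $W_\eta W_\zeta$ is a unimodular multiple of $W_{\eta+\zeta}$.
Their closed linear span $\mathfrak A$ is thus a $C^*$-algebra. The compression
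of the character $e^{\overline\eta z-\eta\overline z}$ to the Fock space is
$e^{-\abs{\eta}^2/2}W_\eta$. Hence $T$ and $\log T$ belong to $\mathfrak A$.
The diagonal of the kernel of $W_\eta$ is a multiple of the same character. So
$\tau$ exists on $\mathfrak A$ and has norm one, with $\tau(I)=1$ and
$\tau(W_\eta)=0$ for $\eta\neq0$.

Let $\Pi_n$ be the projection onto the span of $e_j$, $j\geq n$, and put
$$
\gamma_n(T)=\min\{(Tf,f)\mid f\in e_n+\Ran\Pi_{n+1}\}.
$$
Then $N_n(c)=\pi n!\,\gamma_n(W_c^*TW_c)$. The operator $W_c^*TW_c$ lies in
$\mathfrak A$, is norm continuous in $c$, and has the same value of
$\tau(\log\,\cdot\,)$ as $T$. Each $\gamma_n$ is monotone and homogeneous, so
the functions $c\mapsto\gamma_n(W_c^*TW_c)$ are equicontinuous. It is therefore
enough to prove that $\log\gamma_n(T)\to\tau(\log T)$ for a fixed positive
invertible $T\in\mathfrak A$. By homogeneity, let $T=I-X$ with $\norm{X}<1$.

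The minimizer is $f=(I-\Pi_{n+1}X)^{-1}e_n$, and $\gamma_n(T)=1-(Xf,e_n)$. This
is the determinant of $(I-\Pi_nX)(I-\Pi_{n+1}X)^{-1}$, a rank one perturbation
of the identity. Therefore
$$
\log\gamma_n(T)=-\sum_{r\geq1}\frac1r
\Tr\bigl((\Pi_nX)^r-(\Pi_{n+1}X)^r\bigr).
$$
The difference of powers is a sum of $r$ operators of rank at most one, so the
$r$'th term is bounded by $\norm{X}^r$. It suffices to show that the $r$'th
trace tends to $\tau(X^r)$, and we may assume that $X$ is a finite linear
combination of the $W_\eta$. Put $\Pi_n^\eta=W_\eta\Pi_nW_\eta^*$. Expand the
powers and move all factors $W_\eta$ to the right. The claim becomes
\begin{equation}
\Tr\bigl[(\Pi_n^{\eta_1}\cdots\Pi_n^{\eta_r}
-\Pi_{n+1}^{\eta_1}\cdots\Pi_{n+1}^{\eta_r})W_\zeta\bigr]\to\tau(W_\zeta)
\label{goal}
\end{equation}
for arbitrary $\eta_1,\dots,\eta_r,\zeta\in\C$.

\textbf{2. Limits of the projections.}
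For each $n$, embed the Fock space into $L^2$ of the unit circle (with
normalized measure) by $e_{n+j}\mapsto e^{ij\theta}$, and extend all operators
by zero. Fix $\eta\neq0$ and an integer $j$. Then $\Pi^\eta_{n+j}$ is the
spectral projection, for the interval $(0,\infty)$, of the operator
$$
n^{-1/2}\bigl((z-\eta)(\partial-\overline\eta)-n-j+\tfrac12\bigr).
$$
Since $ze_l=\sqrt{l+1}\,e_{l+1}$ and $\partial e_l=\sqrt l\,e_{l-1}$, these
operators converge on trigonometric polynomials to multiplication by
$-2\Re(\overline\eta e^{i\theta})$. The limit is bounded and has trivial
kernel. So we have strong resolvent convergence, and the spectral projections
converge strongly \cite[\S VIII.1]{Kato}:
$$
\Pi_{n+j}^\eta\to\chi_\eta,\qquad
\chi_\eta\text{ the indicator of }\{\Re(\overline\eta e^{i\theta})<0\}.
$$
In particular, the projection $\Pi^\eta_{n+j}-\Pi^\eta_{n+j+1}$ onto
$W_\eta e_{n+j}$ tends to zero strongly. This means that $W_\eta\to0$ weakly.
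For $\eta=0$, the operators $\Pi_n$ and $\Pi_{n+1}$ become the Riesz projection
$P_+$ and $UP_+U^{-1}$, where $U$ is multiplication by $e^{i\theta}$.

\textbf{3. Proof of \eqref{goal}.}
Telescope the difference in \eqref{goal} and conjugate the $l$'th term by
$W_{\eta_l}$. Up to a unimodular factor, equal to $1$ if $\zeta=0$, the trace
of this term is
$$
\bigl(\Pi_n^{\eta_{l+1}-\eta_l}\cdots\Pi_n^{\eta_r-\eta_l}\,W_\zeta\,
\Pi_{n+1}^{\eta_1-\eta_l}\cdots\Pi_{n+1}^{\eta_{l-1}-\eta_l}e_n,\;e_n\bigr).
$$
If $\zeta\neq0$, this tends to zero by step~2.

Let $\zeta=0$, and let $\eta$ be one of the distinct values among
$\eta_1,\dots,\eta_r$. Put $Y=Y_1\cdots Y_r$, where $Y_j=P_+$ if $\eta_j=\eta$
and $Y_j=\chi_{\eta_j-\eta}$ otherwise. By step~2, the sum of the terms with
$\eta_l=\eta$ tends to the trace of the finite rank operator $Y-UYU^{-1}$.
Computed in the basis $e^{ij\theta}$, this trace equals
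$\lim_{j\to+\infty}Y_{jj}-\lim_{j\to-\infty}Y_{jj}$, where $Y_{jj}$ are the
diagonal entries of $Y$. Now $U^{-j}P_+U^j$ tends strongly to $I$ as
$j\to+\infty$ and to $0$ as $j\to-\infty$. So the trace is the measure of the
set
$$
\{\theta\mid\Re(\overline\eta_je^{i\theta})<\Re(\overline\eta e^{i\theta})
\text{ for all }\eta_j\neq\eta\}.
$$
As $\eta$ runs over the distinct values, these sets partition the circle up to
finitely many points. Their measures add up to $1$, which proves \eqref{goal}.
\qed

\end{document}
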